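# Sub-Ramsey numbers for arithmetic progressions: the density threshold is $1/(k^2\log\log k)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $sr(m,k)$ be the least $n$ such that every colouring of $[n]$ using each colour at most $m$ times contains a rainbow $k$-term arithmetic progression. Estimating this function is a 1989 problem of Alon, Caro and Tuza. For large $m$, the best known bounds were $\Omega(mk^2)$ and $O(mk^2\log k)$. We show that neither is sharp: $sr(m,k)=\Theta(mk^2\log\log k)$ once $m$ is at least quasi-polynomial in $k$. In contrast, $sr(m,k)=\Theta(mk^2\log k)$ for $4\le m\le \log k/\log\log k$.

## 1. Introduction

A progression is *rainbow* if its terms have distinct colours. We abbreviate "$k$-term arithmetic progression" to $k$-AP. Throughout, $k$ exceeds a large absolute constant, logarithms are natural, $p$ denotes a prime, and implied constants are absolute.

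### Previous results

Alon, Caro and Tuza [1] introduced $sr(m,k)$ and proved, for $m\ge2$, that
$$mk^2/\log(mk)\ll sr(m,k)\ll mk^2\log(mk).$$
Fox, Jungić and Radoičić [5] improved the lower bound to $\Omega(mk^2)$. Conlon, Fox and Sudakov [4] improved the upper bound to $O(mk^2\log k)$.

A colouring is *equinumerous* if all its classes have the same size. Jungić, Licht, Mahdian, Nešetřil and Radoičić [7] defined $T_k$ as the least $t$ such that, for every $m$, every equinumerous $t$-colouring of $[tm]$ has a rainbow $k$-AP. They conjectured that $T_k=\Theta(k^2)$. After upper bounds in [3, 4], Geneson [6] recently proved that $T_k=\Theta(k^2\log k)$. His construction has classes of size four, so it gives $sr(m,k)\gg k^2\log k$ for $m\ge4$.

The best known bounds for $m\ge 4$ were therefore
$$k^2\max\{m,\log k\}\ll sr(m,k)\ll mk^2\log k .$$
These match only for bounded $m$.

### New results

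**Theorem 1.** There are absolute constants $c,C>0$ such that the following hold.

(a) For every positive multiple $m$ of $6$ and every positive integer $t\le ck^2\log\log k$, some equinumerous $t$-colouring of $[tm]$ has no rainbow $k$-AP. Consequently $sr(m,k)\gg mk^2\log\log k$ for all $m\ge6$.

(b) If $m\ge\exp(7\log^3k)$, then $sr(m,k)\le Cmk^2\log\log k$.

In particular,
$$sr(m,k)=\Theta(mk^2\log\log k)\qquad\text{for all } m\ge \exp(7\log^3k).$$

So, for long intervals, the bound on colour densities that forces a rainbow $k$-AP has order exactly $1/(k^2\log\log k)$. The theorem also determines the large-$m$ version of $T_k$.

**Corollary 2.** The least $t$ such that, for all sufficiently large $m$, every equinumerous $t$-colouring of $[tm]$ has a rainbow $k$-AP is $\Theta(k^2\log\log k)$.

At the other end of the range the answer is different.

**Theorem 3.** Uniformly for $4\le m\le\log k/\log\log k$, we have $sr(m,k)=\Theta(mk^2\log k)$.

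Thus $sr(m,k)/m$ drops by a factor of order $\log k/\log\log k$ as $m$ grows. We do not determine its order between the ranges of Theorems 1(b) and 3, or for $m=2,3$.

### Method

Our constructions resemble the scheme of Axenovich and Clemen [2], who built balanced edge-colourings with no rainbow clique. They start from the sum and difference factorizations of complete graphs over cyclic groups and take iterated lexicographic products. A clique inside one block is defeated by the inner colouring, and a clique spread across blocks is defeated by the outer one.

We use a similar dichotomy for progressions, and Section 5.3 adapts their product step. The inner object is a balanced rainbow-free colouring of $\mathbb Z_M$. The outer object joins blocks by the matchings $x\mapsto x+\delta$, and it is repeated over scales. To economize on matchings we replace each common difference by a suitable multiple, a device also used in [6].

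For the upper bound we count, as in [4], progressions whose difference has no prime factor up to $k$. The new ingredient is a hypercontractive inequality. It shows that the $k$-smooth part of $x-x'$ is anti-concentrated when $x$ and $x'$ range over arbitrary sets of density $k^{-O(1)}$. The proof combines Halász's Fourier method for the concentration of additive functions with Bonami–Beckner tensorization. Rao and Yehudayoff [8] proved anti-concentration results of a similar kind on the Boolean cube.

## 2. The inner colouring

Put $\ell(M)=\lceil2\sqrt{M\log M}\rceil+1$. This function is nondecreasing, and $\ell(M)\le M^{0.6}$ for large $M$.

**Lemma 4.** For every even $M\ge 2$ there is a colouring $\psi_M$ of $\mathbb Z_M$, with all classes of size two, such that every sequence $a,a+d,\dots,a+(\ell(M)-1)d$ has two terms of the same colour.

*Proof.* Take a uniformly random perfect matching of $\mathbb Z_M$, and write $\ell=\ell(M)$. Fix $a$ and $d$. We may assume that the $\ell$ terms are distinct. Expose their partners in order. If the first $j$ terms are matched outside the sequence, the next is matched inside it with probability at least $(\ell-1-j)/M$. So the sequence is rainbow with probability at most $\exp(-\ell(\ell-1)/2M)<M^{-2}$. A union bound over $(a,d)$ finishes the proof. ∎

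We regard $\psi_M$ as a periodic colouring of $\mathbb Z$. The *span* of a progression is the interval of integers from its first term to its last.

## 3. Proof of Theorem 1(a)

### 3.1 A small set of patterns

Let $y=(\log k)/400$. For $p\le y$, let $e_p$ be least with $p^{e_p}\ge y^2$, and put $L=\prod_{p\le y}p^{e_p}$. Then $L$ is even. By the prime number theorem,
$$L\le y^{3\pi(y)}\le k^{0.01}.$$

Given $M$ and $\Delta$, define the *pattern* of a positive integer $s$ to be
$$\big(\max\{1,\lfloor s/\Delta\rfloor\},\ s\bmod M\big).$$

**Lemma 5.** If $L^2\mid M$, there is a set $\mathcal P\subseteq[L]\times\mathbb Z_M$ with $|\mathcal P|\le2M/\log y$ such that every $d\in[\Delta]$ has a positive multiple whose pattern is in $\mathcal P$.

*Proof.* If $p^{e_p+1}\mid d$ for some $p\le y$, use $d$ itself. The first coordinate of its pattern is $1$. Since $p^{e_p+1}\mid M$, these $d$ give at most $\sum_{p\le y}M/p^{e_p+1}\le M/y$ patterns.

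Otherwise $d=ab$ with $a\mid L$ and $\gcd(b,L)=1$. Use the multiple $s=Lb\le L\Delta$. The first coordinate has at most $L$ values. The second is determined by $b\bmod M/L$. Since $L\mid M/L$, it has at most $(M/L)\prod_{p\le y}(1-1/p)$ values. Finally, $\prod_{p\le y}(1-1/p)\le1/\log y$. ∎

### 3.2 The colouring

Write $m=6w$. Let $J$ be least with $16^J\ge k^{3/4}$. Let $M_0$ be the largest multiple of $16^JL^2$ not exceeding $10^{-4}k\log y$. Then $M_0\asymp k\log\log k$. For $0\le j\le J$, put
$$M_j=M_0/16^j,\qquad \Delta_j=wM_j,\qquad G_j=16^jL,\qquad \Lambda=11L\Delta_0=11G_j\Delta_j .$$
Each $M_j$ is a multiple of $L^2$, and $k^{1/4}/16\le M_j\le k^{1.1}$. Let $\mathcal P_j$ be the set given by Lemma 5 for $(M_j,\Delta_j)$.

Cut the positive integers into consecutive *segments* of length $\Lambda$. The $v$-th segment has *type* $\min\{v_2(v),J\}$, where $v_2$ is the 2-adic valuation. Any $2^{j+1}$ consecutive segments include one of type $j$. Cut each segment of type $j$ into $11G_j$ *blocks* of length $\Delta_j$.

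A *link* for a pattern $(h,\delta)\in\mathcal P_j$ is a triple of blocks in positions $u,u+h,u+h+1$ of a segment of type $j$.

One such segment can hold disjoint links for any list of $G_j$ patterns. Indeed, there are at least $11G_j-L-1\ge9G_j$ choices of $u$, and each earlier link forbids at most nine of them.

Order $\mathcal P_j$ cyclically. Give each successive segment of type $j$ disjoint links for the next $G_j$ patterns, with repetition if necessary. Then any $\lceil|\mathcal P_j|/G_j\rceil$ successive segments of type $j$ contain links for all of $\mathcal P_j$.

Colour a segment of type $j$ as follows.

- Each link for $(h,\delta)$ has its own palette. An integer $x$ in its first block gets colour $\psi_{M_j}(x)$. An integer $x$ in its other two blocks gets colour $\psi_{M_j}(x-\delta)$.
- Each remaining block is coloured by $\psi_{M_j}$, with its own palette.

Every class has size $6w$ or $2w$. By Lemma 4, no $\ell(M_j)$-AP inside a block of type $j$ is rainbow.

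**Proposition 6.** In this colouring, no progression with at least $k/2$ terms and difference $d\le\Delta_0$ is rainbow.

*Proof. Case 1: $d>\Delta_J/16$.* Choose $j$ with $\Delta_j/16<d\le\Delta_j$. The span has length at least $k\Delta_j/40$.

Every interval of length $(2^{j+1}\lceil|\mathcal P_j|/G_j\rceil+1)\Lambda$ contains links for all of $\mathcal P_j$. Since $32^J\le32k^{15/16}$, this length is at most
$$44\Delta_j\Big(\frac{2^jM_j}{\log y}+32^jL\Big)\le44\Delta_j\big(10^{-4}k+32k^{0.95}\big)\le\frac{k\Delta_j}{100}.$$

Let $s$ be a multiple of $d$ with pattern $(h,\delta)\in\mathcal P_j$. Take a link for this pattern inside the span, with first block $u$. Since $d\le\Delta_j$, block $u$ contains a term of the progression. Let $x$ be the last such term.

If $s\ge\Delta_j$, then $x+s$ lies in block $u+h$ or $u+h+1$. If $s<\Delta_j$, then $h=1$, and $x+s$ lies in block $u+1$ by the choice of $x$. In both cases $x+s$ lies in the span, so it is a term. Its colour is $\psi_{M_j}(x+s-\delta)=\psi_{M_j}(x)$, the colour of $x$.

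*Case 2: $d\le\Delta_J/16$.* If the span contains a block of type $0$, that block contains at least $\lfloor\Delta_0/d\rfloor\ge k^{3/4}\ge\ell(M_0)$ consecutive terms, and we are done.

Otherwise the span has fewer than $3\Lambda$ elements, because every second segment has type $0$. Hence
$$d\le7\Lambda/k\le wk^{0.02}.$$
The span meets at most four segments. So one of them, say of type $j$, contains at least $k/8$ consecutive terms.

If the span contains a whole block of this segment, that block contains at least $\lfloor M_jk^{-0.02}\rfloor\ge\ell(M_j)$ consecutive terms. If not, the terms in this segment lie in at most two blocks, one of which contains at least $k/16\ge\ell(M_j)$ of them. Either way, Lemma 4 gives a repeated colour. ∎

### 3.3 Making the classes equal

Let $t\le(k-1)M_0/6$ and $n=6wt$. Keep the colouring above on all segments contained in $[n]$. The remaining interval has length $wM'$, where $M'$ is even and $M'<11LM_0\le k^{1.1}$. If it is nonempty, colour it by $\psi_{M'}$ with a new palette.

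A $k$-AP in $[n]$ has difference at most $\Delta_0$. It has at least $k/2$ consecutive terms either in the complete segments or in the remaining interval. By Proposition 6 or Lemma 4, it is not rainbow.

All classes have size $2w$ or $6w$, and $6w\mid n$. So the classes of size $2w$ can be merged in threes. Merging creates no rainbow progression, and leaves exactly $t$ classes of size $m$. For general $m\ge6$, apply this with $w=\lfloor m/6\rfloor$. This proves Theorem 1(a). ∎

## 4. Proof of Theorem 1(b)

Put
$$r=\lceil\log k\rceil,\qquad q=\frac r{r-1},\qquad Q=\prod_{p\le k}p^k,\qquad \theta=\frac{\log\log k}{\log k}.$$
For an integer $1\le h\le5k$, let $F_h(s)$ be the indicator of
$$h/2\le\gcd(s,Q)\le h.$$

All expectations and $L^a$ norms use uniform probability measures. For a kernel $\kappa$ and finite sets $U,V$, let $\|\kappa\|_{U,V}$ be the least constant such that
$$\big|\mathbb E_{x\in U,\,x'\in V}\,f(x)g(x')\kappa(x-x')\big|\le\|\kappa\|_{U,V}\,\|f\|_q\|g\|_q$$
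for all complex functions $f,g$. Since $q$ and $r$ are conjugate, this is the $L^q\to L^r$ norm of the associated operator. All our kernels are even, so the norm is symmetric in $U$ and $V$. If $\kappa\ge0$, it suffices to test nonnegative functions.

The main estimate is the following.

**Proposition 7.** Let $I,I'$ be intervals of $D\ge\exp(7\log^3k)$ integers. Then $\|F_h\|_{I,I'}\ll\theta$ for all $1\le h\le5k$.

We work first at one prime, then modulo $Q$, and finally on intervals.

### 4.1 One prime

**Lemma 8.** Let $p\ge r^4$, $\tau\in\mathbb R$, $G=\mathbb Z/p^k\mathbb Z$ and $\kappa(s)=\gcd(s,p^k)^{\mathrm i\tau}$. Then
$$\|\kappa\|_{G,G}\le1-\frac{1-\cos(\tau\log p)}p+O(p^{-5/4}).$$

*Proof.* Let $\|f\|_q=\|g\|_q=1$ and $B=\mathbb E f(x)g(x')\kappa(x-x')$. We may assume $|B|\ge1-2/p$, since otherwise $|B|$ satisfies the bound. We show that $f$ and $g$ are then close to constants. As $|B|\le\|f\|_1\|g\|_1$, both $L^1$ norms lie in $[1-2/p,1]$.

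Let $1_c$ be the indicator of the residue class $c\bmod p$, and define the norm
$$N(f)=\Big(\sum_{c\bmod p}\big(\mathbb E|f|1_c\big)^2\Big)^{1/2}.$$
For every function $f$ we have $N(f)\le\|f\|_1$ and $N(f)\le p^{-1/2}\|f\|_2$.

Write $B=\mathbb Ef\,\mathbb Eg+R(f,g)$, where $R$ is the bilinear form with kernel $\kappa-1$. This kernel is bounded by $2$ and supported on multiples of $p$. So, for all functions $f_1,f_2$,
$$|R(f_1,f_2)|\le2N(f_1)N(f_2).\tag{1}$$

*The modulus of $f$.* For $t\ge0$,
$$t^q-1-q(t-1)\ge(q-1)(t\log t-t+1)\ge(q-1)(\sqrt t-1)^2 .$$
The first inequality uses $t^{q-1}\ge1+(q-1)\log t$. The second uses $\log t\ge2(1-t^{-1/2})$.

Put $t=|f|$ and average. The left side has mean $q(1-\|f\|_1)\le4/p$. So $u=\sqrt{|f|}-1$ satisfies $\|u\|_2^2\le4r/p$. Since $|f|-1=2u+u^2$,
$$N(|f|-1)\le2p^{-1/2}\|u\|_2+\|u\|_2^2\le8r/p\le8p^{-3/4}.\tag{2}$$
In particular $N(f)\le2p^{-1/2}$. The same estimates hold for $g$.

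*The phase of $f$.* By (1), $|R(f,g)|\le8/p$. Hence $|\mathbb Ef\,\mathbb Eg|\ge1-10/p$. Multiplying $f$ and $g$ by unimodular constants, we may assume that both means are real and lie in $[1-10/p,1]$.

Write $f=|f|\omega$ with $|\omega|=1$. Then
$$\mathbb E|f||\omega-1|^2=2(\|f\|_1-\mathbb Ef)\le20/p .$$
By Cauchy–Schwarz in each residue class,
$$N(f-|f|)^2\le\sum_c\big(\mathbb E|f|1_c\big)\big(\mathbb E|f||\omega-1|^21_c\big)\le\frac{20N(f)}p\le40p^{-3/2}.$$
Together with (2), this gives $N(f-1)\ll p^{-3/4}$. Likewise $N(g-1)\ll p^{-3/4}$.

*Conclusion.* By (1),
$$R(f,g)-R(1,1)=R(f-1,g)+R(1,g-1)=O(p^{-5/4}).$$
Also $R(1,1)=(p^{\mathrm i\tau}-1)/p+O(p^{-2})$. Thus
$$B=\beta+\frac{p^{\mathrm i\tau}-1}{p}+O(p^{-5/4}),\qquad \beta=\mathbb Ef\,\mathbb Eg\in[1-10/p,1].$$
The imaginary part of $B$ is $O(1/p)$, so $|B|=\operatorname{Re}B+O(p^{-2})$. The lemma follows. ∎

### 4.2 All primes together

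**Lemma 9.** $\|F_h\|_{\mathbb Z_Q,\mathbb Z_Q}\ll\theta$.

*Proof.* Let $\kappa_\tau(s)=\gcd(s,Q)^{\mathrm i\tau}$. By the Chinese remainder theorem, its operator is the tensor product of the local operators for $p\le k$.

The $L^q\to L^r$ norm is submultiplicative under tensor products. Indeed, since $q\le r$, Minkowski's inequality gives
$$\|(T_1\otimes T_2)f\|_r\le\|T_1\|\,\big\|\|T_2f\|_{L^q(x_1)}\big\|_{L^r(x_2)}\le\|T_1\|\,\big\|\|T_2f\|_{L^r(x_2)}\big\|_{L^q(x_1)}\le\|T_1\|\|T_2\|\|f\|_q .$$
Each local operator has norm at most $1$, because its kernel has modulus $1$.

For $0<|\tau|\le1$, let $z=\max\{r^4,e^{1/|\tau|}\}$. If $z<k$, Lemma 8 gives
$$\|\kappa_\tau\|_{\mathbb Z_Q,\mathbb Z_Q}\ll\exp\Big(-\sum_{z<p\le k}\frac{1-\cos(\tau\log p)}p\Big).$$
The prime number theorem with its classical error term gives $\sum_{p\le e^v}1/p=\log v+c_0+O(v^{-2})$ for a constant $c_0$. By partial summation,
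$$\sum_{z<p\le k}\frac{\cos(\tau\log p)}p=\int_{|\tau|\log z}^{|\tau|\log k}\frac{\cos v}v\,dv+O(1)=O(1),$$
because $|\tau|\log z\ge1$. So the norm is $O(\log z/\log k)$. Whether or not $z<k$, we obtain
$$\|\kappa_\tau\|_{\mathbb Z_Q,\mathbb Z_Q}\ll\min\Big\{1,\frac{\log r+1/|\tau|}{\log k}\Big\}.\tag{3}$$

The function
$$\int_{-1}^1(1-|\tau|)e^{\mathrm i\tau\xi}\,d\tau=\Big(\frac{\sin(\xi/2)}{\xi/2}\Big)^2$$
is nonnegative, and is at least $1/2$ for $|\xi|\le\log2$. Hence
$$0\le F_h(s)\le2\int_{-1}^1(1-|\tau|)\,h^{-\mathrm i\tau}\kappa_\tau(s)\,d\tau .$$
Testing against nonnegative functions shows that the norm of $F_h$ is at most $2\int_{-1}^1\|\kappa_\tau\|_{\mathbb Z_Q,\mathbb Z_Q}\,d\tau$. By (3), this is $O((\log r+\log\log k)/\log k)=O(\theta)$. ∎

### 4.3 Transfer to intervals

The intervals in Proposition 7 may be much shorter than $Q$. We compare $r$-th moments using Brun's pure sieve.

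**Lemma 10.** Let $I$ be an interval of $D\ge\exp(7\log^3k)$ integers. For all integers $x_1,\dots,x_r$,
$$\Big|\mathbb E_{x\in I}\prod_{j=1}^rF_h(x-x_j)-\mathbb E_{x\in\mathbb Z_Q}\prod_{j=1}^rF_h(x-x_j)\Big|\le k^{-r}.$$

*Proof.* The product is a sum of at most $(5k)^r$ indicators of events
$$E=\{x:\gcd(x-x_j,Q)=a_j\text{ for all }j\},\qquad a_j\mid Q,\quad a_j\le5k .$$
Fix one such event. Since $pa_j\mid Q$ for every $p\le k$, we have $E=A\setminus\bigcup_{p\le k}A_p$, where
$$A=\{x: a_j\mid x-x_j\text{ for all }j\},\qquad A_p=\{x: pa_j\mid x-x_j\text{ for some }j\}.$$

We may assume that $E$ is nonempty. Then $A$ is one residue class modulo $\operatorname{lcm}(a_1,\dots,a_r)$, and no $A_p$ contains $A$.

Choose $x$ uniformly in $\mathbb Z_Q$ and condition on $A$. The events $A_p$ are then independent, by the Chinese remainder theorem. Each condition $pa_j\mid x-x_j$ has probability $0$ or $1/p$, so $A_p$ has probability at most $r/p$.

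Let $b=\lceil3r\log k\rceil$. For a set $S$ of primes up to $k$, put $A_S=A\cap\bigcap_{p\in S}A_p$. Since $\sum_{p\le k}1/p\ll\log\log k$,
$$\sum_{|S|=b}\mathbb P_{\mathbb Z_Q}(A_S)\le\frac1{b!}\Big(\sum_{p\le k}\frac rp\Big)^b\le e^{-b}\le k^{-3r}.$$
In either probability space, the Bonferroni inequalities give
$$\Big|\mathbb P(E)-\sum_{|S|<b}(-1)^{|S|}\mathbb P(A_S)\Big|\le\sum_{|S|=b}\mathbb P(A_S).$$

There are at most $k^b$ sets $S$ with $|S|\le b$. Each corresponding $A_S$ has period at most $(5k)^rk^b$, so its two probabilities differ by at most $(5k)^rk^b/D$. Summing over the events $E$, the total error is at most
$$(5k)^r\big(2k^{-3r}+(5k)^rk^{2b}/D\big).$$
This is at most $k^{-r}$, because $k^{2b}=\exp((6+o(1))\log^3k)$. ∎

*Proof of Proposition 7.* Let $U$ be an interval or $\mathbb Z_Q$. For $f\ge0$ on $U$, put $Tf(x)=\mathbb E_{x'\in U}F_h(x-x')f(x')$. Expanding the $r$-th power and applying Lemma 10 gives
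$$\|Tf\|_{L^r(I)}^r\le\|Tf\|_{L^r(\mathbb Z_Q)}^r+k^{-r}\|f\|_1^r .$$
Since $\|f\|_1\le\|f\|_q$, it follows that $\|F_h\|_{U,I}\le\|F_h\|_{U,\mathbb Z_Q}+1/k$. The same holds with $I'$ in place of $I$. Using both inequalities, symmetry and Lemma 9,
$$\|F_h\|_{I',I}\le\|F_h\|_{\mathbb Z_Q,I'}+1/k\le\|F_h\|_{\mathbb Z_Q,\mathbb Z_Q}+2/k\ll\theta .\qquad∎$$

### 4.4 Counting progressions

Let $K$ be a large absolute constant. Put $n=m\lceil Kk^2\log\log k\rceil$ and $D=\lfloor n/4k\rfloor\ge m$. Colour $[n]$ with classes of size at most $m$. The implied constants below do not depend on $K$.

Let $\mathcal A$ be the family of $k$-APs with first term in $[1,n/2]$ and difference $d\in(D,2D]$ coprime to $Q$. They all lie in $[n]$. Apply Lemma 10 with $h=1$ and all $x_j=0$. By Mertens' theorem there are $\gg D/\log k$ such differences, so
$$|\mathcal A|\gg\frac{n^2}{k\log k}\ge Kk\theta mn .\tag{4}$$

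Call a pair $x<x'$ *relevant* if it lies in a member of $\mathcal A$. Then $x'-x=jd$ with $1\le j<k$, and $j=\gcd(x'-x,Q)$. So the pair determines $d$, and it lies in at most $k$ members of $\mathcal A$.

Cover $[n]$ by the intervals $I_u=((u-1)D,uD]$ for $1\le u\le5k$. Suppose a relevant pair has $x\in I_u$ and $x'\in I_{u+h}$. Then $h\ge1$ and $(h-1)D<jd<(h+1)D$. Since $D<d\le2D$, we get $h/2\le j\le h$. That is, $F_h(x'-x)=1$.

Let $H$ be a colour class. Put $\alpha_u=|H\cap I_u|/D$ and $n'=5kD$. By Proposition 7 and concavity, the number of relevant pairs in $H$ is
$$\ll\theta D^2\Big(\sum_u\alpha_u^{1/q}\Big)^2\le\theta\,n'^2\Big(\frac{|H|}{n'}\Big)^{2-2/r}\le\theta\,|H|\,m\Big(\frac{n'}m\Big)^{2/r}.$$
Since $n'/m\le k^3$, the last factor is at most $e^6$.

Summing over $H$, there are $O(\theta mn)$ monochromatic relevant pairs. Hence only $O(k\theta mn)$ members of $\mathcal A$ are not rainbow. By (4), some member is rainbow if $K$ is large enough. This proves Theorem 1(b). Corollary 2 follows from parts (a) and (b). ∎

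## 5. Proof of Theorem 3

The upper bound is the bound $sr(m,k)\ll mk^2\log k$ of [4]. For the lower bound we follow Geneson [6] in linking residue classes modulo a prime. He uses two residues to realize one difference. We use $2h$ residues to realize $h^2$ differences.

Put $\lambda=\log k$ and $D=\varepsilon mk\lambda$, where $\varepsilon>0$ is a small absolute constant. Then $k\le D\le k\lambda^2$. Fix a prime $P\in(k/4,k/2]$.

Say that a set $S$ *$J$-covers* $a$ if $ja\in S$ for some positive integer $j\le J$. The next statement is [6, Lemma 4] with multiplier bound $\sqrt N$. It is trivial for bounded $N$.

**Lemma 11 (Geneson).** For every real $N\ge1$ there is a set $S(N)$ of $O(N/\log2N)$ positive integers, none divisible by $P$, that $\sqrt N$-covers every positive integer $a\le N$ with $P\nmid a$.

Discarding unused elements, we may assume that all elements of $S(N)$ are at most $N^{3/2}$.

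### 5.1 A structured cover

Let $X$ range over the powers of two in $[2,2D]$, and put $N=2D/X$. Let $B_X$ be the set of primes in $(X/2,X]$ other than $P$.

Take $d$ with $1<d\le D$ and $P\nmid d$. Removing its largest prime factor gives $d=ap$, where $p\in B_X$ for some $X$. Here $a\le N$, $P\nmid a$, and all prime factors of $a$ are at most $X$. We construct a set $\Gamma_X$ of non-multiples of $P$ that $k^{0.6}$-covers all such $a$, with
$$|\Gamma_X|\ll\begin{cases}1+N/\lambda,&X>k^{0.1},\\ N(\log X)^2/\lambda^3,&X\le k^{0.1}.\end{cases}\tag{5}$$

Suppose $X>k^{0.1}$. If $N>k^{0.1}$, take $\Gamma_X=S(N)$. Otherwise split $S(N)$ into as few groups as possible of size at most $\lfloor\lambda/(3\log2N)\rfloor$. Let $\Gamma_X$ consist of the products of these groups. Each product is at most $\sqrt k$, so this is a cover of the required size.

Suppose $X\le k^{0.1}$. Form $a_1$ by taking prime factors of $a$ until their product reaches $k^{0.2}$ or none remain. Form $a_2$ from $a/a_1$ in the same way, and put $a_3=a/(a_1a_2)$.

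For $i=1,2$, let $N_i$ be the least power of two that is at least $\max\{a_i,k^{0.2}\}$. Then $k^{0.2}\le N_i\le2Xk^{0.2}$, so there are $O((\log X)^2)$ possible pairs $(N_1,N_2)$. Put $N_3=4N/(N_1N_2)\ge k^{0.3}$. Either $a_3=1$, or $a_i>N_i/2$ for both $i=1,2$. In both cases $a_3\le N_3$.

Let $\Gamma_X$ be the union of the product sets $S(N_1)S(N_2)S(N_3)$ over all possible pairs. It satisfies (5), and the multiplier needed is at most $\sqrt{4N}\le k^{0.6}$.

Define the *shifts* to be $1$ and all numbers $gp$ with $g\in\Gamma_X$ and $p\in B_X$ for some $X$. No shift is divisible by $P$, and the shifts $k^{0.6}$-cover every $d\le D$ with $P\nmid d$.

### 5.2 The outer colouring

**Lemma 12.** If $\varepsilon$ is small enough, there is a complete system of residues modulo $P$, partitioned into sets of at most $m/2$ integers, such that every shift is a difference of two integers in the same set.

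*Proof.* We choose the sets one at a time, always with distinct unused residues. We check at the end that at most $P/4$ residues are used to realize the shifts. Under that condition, any single shift $s$ can be realized by a new set $\{x,x+s\}$. Do this first for $s=1$.

Fix $X$ and $g\in\Gamma_X$, and put
$$h=\max\Big\{1,\Big\lfloor\frac{m\log X}{100\lambda}\Big\rfloor\Big\}\le \frac m4 .$$
We claim that all shifts in $gB_X$ can be realized using $O(X/(h\log X))$ residues. Since $|B_X|\ll X/\log X$, this is clear if $h=1$.

Suppose $h\ge2$. The hypothesis $m\le\lambda/\log\lambda$ gives $\lambda^h\le X^{0.01}$, and in particular $X\ge\lambda^{200}$. Let $B$ be the set of $p\in B_X$ for which $gp$ is not yet realized, and suppose $|B|\ge X/\lambda^2$.

For an integer $x_0$, form a bipartite graph by joining $a\in[X]$ to $a'\in[2X]$ when $a'-a\in B$ and the residues of both $x_0+ga$ and $x_0+ga'$ are unused. Averaging over $x_0\bmod P$, some choice gives at least $X|B|/2$ edges. This graph has density at least $\lambda^{-3}$.

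We now use the Kővári–Sós–Turán argument. Choose $a_1,\dots,a_h\in[X]$ independently and uniformly. By convexity, their expected number of common neighbours is at least $2X\lambda^{-3h}\ge2X^{0.97}$. Each residue class modulo $P$ contains at most $\lambda^3$ elements of $[2X]$. So choices with two congruent $a_i$ contribute at most $2h^2\lambda^3$ to this expectation. Hence some pairwise incongruent $a_1,\dots,a_h$ have at least $X^{0.97}$ common neighbours.

Choose $a'_1,\dots,a'_h$ greedily among these neighbours, so that all $2h$ numbers are incongruent modulo $P$ and all $h^2$ differences $a'_j-a_i$ are distinct. This is possible because at most $2h\lambda^3+h^3<X^{0.97}$ values are excluded at each step. The set
$$x_0+g\{a_1,\dots,a_h,a'_1,\dots,a'_h\}$$
uses $2h$ new residues and realizes $h^2$ new shifts.

Repeat until $|B|<X/\lambda^2$, and then realize the remaining shifts singly. This uses at most $2|B_X|/h+2X/\lambda^2\ll X/(h\log X)$ residues, which proves the claim.

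Since $h\gg m\log X/\lambda$, the bounds (5) show that the total number of residues used is
$$\ll1+\sum_X|\Gamma_X|\frac{X\lambda}{m(\log X)^2}\ll1+\sum_{X>k^{0.1}}\frac{X+D/\lambda}{m\lambda}+\sum_{X\le k^{0.1}}\frac D{m\lambda^2}\ll\frac D{m\lambda}=\varepsilon k .$$
For small $\varepsilon$ this is at most $P/4$, so every step above can be carried out. Finally, add a singleton for each unused residue. ∎

### 5.3 The product

Let $M=2\lfloor k/8\rfloor$. Cut $\mathbb Z$ into intervals of length $M$, and colour each by $\psi_M$ with its own palette. Call this colouring $\psi$. Its classes have size two.

Write each integer uniquely as $\rho+Pz$, with $\rho$ in the residue system of Lemma 12. Colour it by the pair consisting of the set containing $\rho$ and the colour $\psi(z)$. Every class has size at most $m$. Consider a $k$-AP with difference $d\le D$.

If $P\nmid d$, then some shift has the form $jd$ with $j\le k^{0.6}$. Write it as $\rho'-\rho$, with $\rho$ and $\rho'$ in the same set. One of the first $P$ terms has the form $\rho+Pz$. Since $P+j\le k$, the integer $\rho'+Pz$ is also a term, and it has the same colour.

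If $P\mid d$, then $\rho$ is constant along the progression, and $z$ runs through a $k$-AP with difference at most $4\lambda^2$. Its span contains one of the intervals of length $M$. That interval contains at least $\lfloor M/(4\lambda^2)\rfloor\ge\ell(M)$ consecutive terms, so Lemma 4 gives a repeated colour.

Every $k$-AP in $[\lfloor(k-1)D\rfloor]$ has difference at most $D$. Therefore $sr(m,k)\gg kD\gg mk^2\log k$. ∎
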